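\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand\C{\mathcal C}
\newcommand\M{\mathcal M}
\newcommand\Set{\mathbf{Set}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\tn{\otimes}
\newcommand\lolli{\multimap}

\title{Unitless Linear Logic via Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Houston found a criterion for a braided promonoidal category to have a unit, and gave two elementary presentations of the models of unitless multiplicative intuitionistic linear logic. His proof rests on a theory of pseudomonoids in monoidal bicategories. We give a short proof in ordinary category theory. The criterion and the first presentation follow from one lemma, applied to convolution: a linear transformation is determined by its component at the unit. The second presentation follows because the two coherence axioms being compared are the fixed-point conditions for a pair of translations. We finish with the star-autonomous case, showing on the way that the existence of a unit requires no coherence axiom for it.
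\end{abstract}

\section{Introduction}

\subsection{Models without units}
How is a sequent such as $\vdash p\lolli p$ to be interpreted in a category $\C$ that has no unit object $I$? Houston's thesis \cite{H} answers by keeping a functor $J\colon\C\to\Set$ in place of $\C(I,-)$. A model is then a closed symmetric promonoidal category whose multiplication is representable, although its unit $J$ need not be.

This definition involves coends. The main result of the thesis \cite[Chapter~8]{H} removes them in two ways. One recovers $J$ from the tensor, as a functor of \emph{linear elements}. The other replaces the unit axiom by a pentagon for an isomorphism $\psi\colon(A\tn B)\lolli C\to A\lolli(B\lolli C)$. We prove both presentations and their star-autonomous form (Theorem~\ref{thm-main}), together with the general criterion for a promonoidal unit (Theorem~\ref{thm-unit}).

\subsection{The convolution approach}
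The original argument treats a promonoidal category as a pseudomonoid in the bicategory of profunctors. It needs a coherence theorem for Gray monoids, a formal calculus of components, a second axiomatisation of braided pseudomonoids, and a Cayley theorem for pseudomonoids. These are of independent interest, but we neither use nor reprove them.

We work instead in the ordinary category $[\C,\Set]$, where $J$ is an object and transformations can be evaluated at it. One such evaluation (Lemma~\ref{lem-key}) both constructs the right unit isomorphism and identifies $J$ with the functor of linear elements. The hexagon axioms play no part.

\subsection{Prerequisites}
We take $\C$ to be small, enlarging the universe if necessary, and write $h^A=\C(A,-)$. A \emph{tensor} on a category is a bifunctor with a natural isomorphism $\alpha\colon A\tn(B\tn C)\to(A\tn B)\tn C$ satisfying the pentagon axiom. Besides the Yoneda lemma, including its coend form, we use two classical facts. Neither concerns units.
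\begin{description}
\item[Coherence] \cite[Theorem~3.1]{ML}. Any two composites of associators between the same two bracketings are equal. We therefore omit associators from calculations.
\item[Extension] \cite[Theorem~4.51, one variable at a time]{K82}. Suppose that $S,T\colon[\C,\Set]^n\to[\C,\Set]$ preserve colimits in each variable. Every natural transformation between their restrictions to representables extends uniquely to a transformation $S\to T$. The extension of an isomorphism is an isomorphism.
\end{description}

\subsection{Other approaches}
The closest work besides \cite{H} is the preprint of Houston, Hughes and Schalk \cite{HHS}. It announces the presentation by linear elements without proof, and proves the $\psi$ presentation by chasing diagrams of coends. The two translations of Section~\ref{s-psi} are theirs, and the pentagon for $\psi$ goes back to Eilenberg and Kelly \cite{EK}. Our treatment replaces the diagram chases by a few equations between elements.

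Convolution is due to Day \cite{Day}. Stroi\'nski \cite{Str} uses it to adjoin a unit to a rigid semigroup category, and obtains the analogue of Houston's formula for that unit. He also notes that incoherent unit isomorphisms suffice to make a semigroup category monoidal. Related `virtual units' appear in \cite{LS,HS}.

Section~\ref{s-units} is a rearrangement of classical ideas. Lemma~\ref{lem-key} is the full faithfulness of the Cayley embedding of Joyal and Street \cite{JS}, proved here before any unit axiom is available. The construction in Proposition~\ref{prop-units}(a) is Saavedra's \cite{Saa}, as presented by Kock \cite{Kock}, and the `only if' in part~(b) is Kelly's \cite{K64}. The contribution of this note is the short route from these ideas to Houston's theorem.

\section{On units}\label{s-units}
Let $\M$ be any category with a tensor $*$. We begin by separating the data of a unit from its axiom.

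\begin{definition}
An object $J$ is a \emph{quasi-unit} if the functors $J*-$ and $-*J$ are both isomorphic to the identity. A \emph{unit} is an object $J$ with natural isomorphisms $\lambda_X\colon J*X\to X$ and $\rho_X\colon X*J\to X$ satisfying the triangle axiom $X*\lambda_Y=\rho_X*Y$.

A natural transformation $\gamma$ with components $F*X\to G*X$, or with components $F*X\to X$, is \emph{linear} if $\gamma_{X*Y}=\gamma_X*Y$ for all $X$ and $Y$.
\end{definition}

\begin{lemma}\label{lem-key}
If $\M$ has a quasi-unit $J$, then $f\mapsto f*-$ is a bijection from $\M(F,G)$ to the linear transformations $F*-\to G*-$.
\end{lemma}
\begin{proof}
Each $f*-$ is linear. Given a linear $\gamma$, there is a unique $f$ with $\gamma_J=f*J$, because $-*J$ is fully faithful. By linearity, $\gamma$ and $f*-$ agree at every object $J*Y$. Every object is isomorphic to one of these, so by naturality they agree everywhere.
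\end{proof}

\begin{propn}\label{prop-units}
Let $J$ be a quasi-unit.
\begin{enumerate}
\item[(a)] There is a linear isomorphism $J*-\to 1_\M$.
\item[(b)] A natural isomorphism $\lambda\colon J*-\to1_\M$ is part of a unit $(J,\lambda,\rho)$ if and only if it is linear, and then $\rho$ is unique.
\end{enumerate}
\end{propn}
\begin{proof}
(a) Choose an isomorphism $u\colon J*J\to J$. As $J*-$ is fully faithful, the equation $J*\lambda_X=u*X$ defines a natural isomorphism $\lambda$. We have $J*\lambda_{X*Y}=u*X*Y=J*\lambda_X*Y$, and cancelling $J$ shows that $\lambda$ is linear.

(b) If $\rho$ exists then $J*\lambda_X=\rho_J*X$, so the same calculation applies. Conversely, if $\lambda$ is linear then so is $X*\lambda\colon(X*J)*-\to X*-$. By Lemma~\ref{lem-key} it equals $\rho_X*-$ for a unique $\rho_X$, which is the triangle axiom. Since $\rho_X*J=X*\lambda_J$ and $-*J$ is fully faithful, $\rho$ is natural and invertible.
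\end{proof}

\section{Promonoidal categories}
From now on $\M=[\C,\Set]$. A functor $P\colon\C\op\times\C\op\times\C\to\Set$ defines the \emph{convolution}
\[
(F*G)(C)=\int^{A,B}F(A)\times G(B)\times P(A,B;C),
\]
which preserves colimits in each variable. The Yoneda lemma gives
\[
h^A*h^B\cong P(A,B;-),\qquad J*h^A\cong\int^XJ(X)\times P(X,A;-).
\]
In this notation, a \emph{promonoidal structure} \cite{Day} consists of $P$, a functor $J\in\M$, and natural isomorphisms
\[
h^A*(h^B*h^C)\cong(h^A*h^B)*h^C,\qquad J*h^A\cong h^A,\qquad h^A*J\cong h^A,
\]
satisfying the pentagon and triangle axioms on representables.

By Extension, each of these isomorphisms extends uniquely to $\M$, and each axiom holds on representables just when it holds everywhere. The same goes for the linearity equation. Thus an associator for $P$ satisfying the pentagon makes $*$ a tensor, and a promonoidal unit is exactly a unit for that tensor.

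A \emph{braiding} is a natural isomorphism $P(A,B;C)\cong P(B,A;C)$ satisfying two hexagon axioms, which do not mention the unit. All we need is that it extends to a natural isomorphism $F*G\cong G*F$.

\begin{cor}\label{cor-left}
Let $P$ be associative and braided. To make $J$ a unit is to give a linear natural isomorphism
\[
\lambda_{A,B}\colon\int^XJ(X)\times P(X,A;B)\to\C(A,B).
\]
If there is any natural isomorphism of this type, there is a linear one.
\end{cor}
\begin{proof}
Any such isomorphism extends to $J*-\cong1_\M$, and the braiding then makes $J$ a quasi-unit. Apply Proposition~\ref{prop-units}.
\end{proof}

\section{Modelling the unitless fragment}
Let $\C$ have a symmetric tensor $\tn$. Then $P(A,B;C)=\C(A\tn B,C)$ is associative and braided.

\begin{definition}
A \emph{currying} for a functor ${\lolli}\colon\C\op\times\C\to\C$ is a natural isomorphism
\[
\chi_B\colon\C(A\tn B,C)\to\C(A,B\lolli C).
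\]
A \emph{semi SMCC} is a category with a symmetric tensor, a functor $\lolli$, a currying, and a promonoidal unit $(J,\lambda)$. It is \emph{semi star-autonomous} if $A\lolli B=(A\tn B^\perp)^\perp$ for a given equivalence $(-)^\perp\colon\C\op\to\C$.
\end{definition}

By Corollary~\ref{cor-left} we may omit $\rho$ and take linearity of $\lambda$ as the unit axiom, as in \cite[Section~8.2]{H}.

\begin{definition}
A \emph{linear element} of $X\in\C$ is a natural family $x_A\colon A\to X\tn A$ with $x_{A\tn B}=x_A\tn B$. The linear elements form a functor $\Lin\colon\C\to\Set$. Given a currying with evaluation maps $\mathrm{ev}\colon(A\lolli B)\tn A\to B$, define
\[
\ell\colon\Lin(A\lolli B)\to\C(A,B),\qquad\ell(x)=\mathrm{ev}\circ x_A.
\]
\end{definition}

\begin{thm}[Houston]\label{thm-main}
Let $\C$ have a symmetric tensor and a functor ${\lolli}\colon\C\op\times\C\to\C$.
\begin{enumerate}
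\item[(i)] A currying extends to a semi SMCC structure if and only if $\ell$ is invertible. The unit is then $\Lin$, up to a unique isomorphism of units.
\item[(ii)] For each $J\colon\C\to\Set$, the pairs $(\chi,\lambda)$ making $\C$ a semi SMCC correspond bijectively to the pairs of natural isomorphisms
\[
e\colon J(A\lolli B)\to\C(A,B),\qquad\psi_{A,B,C}\colon(A\tn B)\lolli C\to A\lolli(B\lolli C)
\]
such that
\begin{equation}\label{eq-pent}
\psi_{A,B,C\lolli D}\circ\psi_{A\tn B,C,D}=(A\lolli\psi_{B,C,D})\circ\psi_{A,B\tn C,D}\circ(\alpha_{A,B,C}\lolli D).
\end{equation}
\item[(iii)] Suppose $A\lolli B=(A\tn B^\perp)^\perp$ for an equivalence $(-)^\perp$. Then $\C$ can be made semi star-autonomous with unit $J$ if and only if there is a natural isomorphism $e\colon J(A\lolli B)\to\C(A,B)$. Every such $e$ arises, through \textup{(ii)}, from a semi star-autonomous structure.
\end{enumerate}
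\end{thm}

The next three sections prove the three parts in turn.

\section{The promonoidal unit}
Part (i) is a special case of a statement about an arbitrary associative $P$. In that generality, $\Lin(X)$ is the set of linear transformations $h^X*-\to1_\M$. By Extension these are the natural families $\gamma\colon P(X,A;B)\to\C(A,B)$ that satisfy the linearity equation on representables, which is the definition in \cite[Section~8.3]{H}. Evaluation gives a natural transformation
\[
\lambda'\colon\int^X\Lin(X)\times P(X,A;B)\to\C(A,B),\qquad[\gamma,p]\mapsto\gamma(p).
\]

\begin{thm}[Houston]\label{thm-unit}
An associative braided $P$ has a unit if and only if $\lambda'$ is invertible. Every unit $(J,\lambda)$ is uniquely isomorphic to $(\Lin,\lambda')$.
\end{thm}
\begin{proof}
If $\lambda'$ is invertible, a unit exists by Corollary~\ref{cor-left}. Conversely, let $(J,\lambda)$ be a unit, so that $\lambda$ is linear. The Yoneda lemma, Lemma~\ref{lem-key} and composition with $\lambda$ give natural bijections
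\[
J(X)\cong\M(h^X,J)\cong\{\text{linear }h^X*-\to J*-\}\cong\Lin(X).
\]
Their composite $\theta$ sends $j$ to the family $p\mapsto\lambda[j,p]$. This says precisely that $\lambda'\circ(\theta*-)=\lambda$. Hence $\theta$ is the only map compatible with $\lambda$ and $\lambda'$, and $\lambda'$ is invertible.
\end{proof}

\subsection{The closed case}
Now let $P(A,B;C)=\C(A\tn B,C)$. By Yoneda, any natural transformation $\lambda\colon\int^XJ(X)\times\C(X\tn A,B)\to\C(A,B)$ has the form
\[
\lambda[j,f]=f\circ j_A,\qquad\text{where }j_A=\lambda[j,1]\colon A\to X\tn A.
\]
At $h^A$ and $h^B$, the two sides of the linearity equation send $[j,f]$, for $f\colon X\tn A\tn B\to C$, to $f\circ j_{A\tn B}$ and $f\circ(j_A\tn B)$. So $\lambda$ is linear just when
\begin{equation}\label{eq-lin}
j_{A\tn B}=j_A\tn B\qquad\text{for all }j,A,B.
\end{equation}
The same calculation shows that our two definitions of $\Lin$ agree, with $\lambda'[x,f]=f\circ x_A$.

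Given a currying $\chi$, the map $[j,f]\mapsto J(\chi_Af)(j)$ is a natural bijection
\[
\int^XJ(X)\times\C(X\tn A,B)\cong\int^XJ(X)\times\C(X,A\lolli B)\cong J(A\lolli B).
\]
Transformations $\lambda$ therefore correspond to natural transformations $e\colon J(A\lolli B)\to\C(A,B)$ under the rule
\begin{equation}\label{eq-e}
e\bigl(J(\chi_Af)(j)\bigr)=f\circ j_A,
\end{equation}
and $e$ is invertible just when $\lambda$ is. Putting $f=\mathrm{ev}$ shows that $\lambda'$ corresponds to $\ell$. Thus Theorem~\ref{thm-unit} gives Theorem~\ref{thm-main}(i).

\section{The $\psi$ presentation}\label{s-psi}
Fix $J$ and a natural isomorphism $e\colon J(A\lolli B)\to\C(A,B)$. We can now translate in both directions between curryings $\chi$ and natural isomorphisms $\psi$, without assuming any axiom. Given $\psi$, define the currying
\[
\psi^\flat=e\circ J(\psi)\circ e^{-1}\colon\C(A\tn B,C)\to\C(A,B\lolli C).
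\]
Given $\chi$, define $\chi^\sharp\colon(A\tn B)\lolli C\to A\lolli(B\lolli C)$ by Yoneda, as the unique natural isomorphism with
\begin{equation}\label{eq-sharp}
\chi^\sharp\circ\chi_{A\tn B}f=\chi_A\chi_Bf\qquad\text{for all }f\colon X\tn A\tn B\to C.
\end{equation}
Each of the two coherence axioms says that a round trip changes nothing.

\begin{lemma}\label{lem-fixed}
\begin{enumerate}
\item[(a)] The isomorphism $\lambda$ determined by $\chi$ and $e$ is linear if and only if $(\chi^\sharp)^\flat=\chi$.
\item[(b)] Equation \eqref{eq-pent} holds if and only if $(\psi^\flat)^\sharp=\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The elements of $J((A\tn B)\lolli C)$ are those of the form $t=J(\chi_{A\tn B}f)(j)$, with $j\in J(X)$ and $f\colon X\tn A\tn B\to C$. By \eqref{eq-e} and \eqref{eq-sharp},
\[
e(t)=f\circ j_{A\tn B},\qquad e\bigl(J(\chi^\sharp)(t)\bigr)=(\chi_Bf)\circ j_A=\chi_B\bigl(f\circ(j_A\tn B)\bigr).
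\]
So $(\chi^\sharp)^\flat=\chi$ just when $f\circ j_{A\tn B}=f\circ(j_A\tn B)$ for all $j$ and $f$, which is \eqref{eq-lin}.

(b) Write $\chi=\psi^\flat$. Applying $J$ to \eqref{eq-pent} and transporting along $e$ gives
\[
\chi_B\chi_Cf=\psi_{B,C,D}\circ\chi_{B\tn C}f\qquad\text{for all }f\colon A\tn B\tn C\to D,
\]
which says that $\psi=\chi^\sharp$. Conversely, suppose $\psi=\chi^\sharp$. Every arrow $g\colon X\to(A\tn B\tn C)\lolli D$ is $\chi_{A\tn B\tn C}f$ for some $f$, and \eqref{eq-sharp} gives
\begin{align*}
\psi\circ\psi\circ g&=\psi\circ\chi_{A\tn B}\chi_Cf=\chi_A\chi_B\chi_Cf,\\
(A\lolli\psi)\circ\psi\circ g&=\chi_A(\psi\circ\chi_{B\tn C}f)=\chi_A\chi_B\chi_Cf.
\end{align*}
Taking $g$ to be the identity yields \eqref{eq-pent}.
\end{proof}

Any two maps in opposite directions restrict to inverse bijections between the fixed points of their two composites. So, for each $e$, the curryings that make $\lambda$ linear correspond bijectively to the isomorphisms $\psi$ that satisfy \eqref{eq-pent}. By \eqref{eq-e}, to give $(\chi,\lambda)$ is to give $(\chi,e)$. This proves Theorem~\ref{thm-main}(ii).

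\section{The star-autonomous case}
Here there is no further axiom to verify, because coherence can always be arranged.

\begin{propn}\label{prop-free}
If $\lolli$ has a currying $\chi$, then every natural isomorphism $e\colon J(A\lolli B)\to\C(A,B)$ arises by \eqref{eq-e} from a semi SMCC structure $(\chi',\lambda)$.
\end{propn}
\begin{proof}
By \eqref{eq-e} and Corollary~\ref{cor-left}, $J$ has some unit structure $\lambda$. Let $e'$ correspond to $(\chi,\lambda)$. By Yoneda, the natural automorphism $e'\circ e^{-1}$ of the hom functor is $g\mapsto g\circ z_A$, for a natural automorphism $z$ of $1_\C$. Hence $e'=e\circ J(z_A\lolli B)$, and \eqref{eq-e} holds for $e$, $\lambda$ and the currying $\chi'_Af=(z_A\lolli B)\circ\chi_Af$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(iii)]
A semi star-autonomous structure provides $e$ by \eqref{eq-e}. Conversely, given $e$, there are natural bijections
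\[
\C(A^\perp,B)\cong J\bigl((A^\perp\tn B^\perp)^\perp\bigr)\cong\C(B^\perp,A)\cong\C(A^\perp,B^{\perp\perp}),
\]
where the second uses the symmetry. As $(-)^\perp$ is an equivalence, Yoneda gives a natural isomorphism $B\cong B^{\perp\perp}$. We therefore have a currying
\[
\C(A\tn B,C)\cong J\bigl((A\tn B\tn C^\perp)^\perp\bigr)\cong J\bigl((A\tn(B\tn C^\perp)^{\perp\perp})^\perp\bigr)\cong\C(A,B\lolli C),
\]
and Proposition~\ref{prop-free} applies.
\end{proof}

\begin{remark}
Part (iii), like the proof in \cite[Section~8.5]{H}, constructs a currying from $(J,e)$. Unlike (ii), it cannot be a bijection of structures. Let $\C$ have objects $0$ and $1$, each with automorphism group $\{\pm1\}$, and no other arrows. Let $\tn$ add objects modulo $2$ and multiply signs, let $(-)^\perp$ fix objects and signs, and take $J=\C(0,-)$. Changing the sign of $\chi$ on the arrows $1\tn B\to C$ leaves $e$ unchanged, because $J(1)$ is empty. In general, part (ii) describes all the possible choices.
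\end{remark}

\end{document}
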